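# Universal large deviations for randomly connected networks on arbitrary time intervals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ diffusions coupled through a matrix with independent entries and a bounded kernel that depends on the states of both particles. Cabana and Touboul proved a large deviation upper bound for Gaussian couplings and short times. We prove the full large deviation principle on every time interval, with the same rate function for all i.i.d. couplings whose row sums are asymptotically Gaussian. We obtain the upper bound, uniqueness of the limit and propagation of chaos as soon as the row sums converge in law, which is also necessary. This proves the convergence conjectured by Touboul (2026), including the $\alpha$-stable case.

## 1. Introduction

Consider, with $\lambda>0$ and $t\le T$, the network
$$dX^i_t=\Big(f(r_i,t,X^i_t)+\sum_{j=1}^N J_{ij}\,b(X^i_t,X^j_t)\Big)dt+\lambda\,dB^i_t .\tag{1}$$

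### Previous results

For kernels depending on both states, the best result I know is that of Cabana and Touboul [CT]. They take $b$ bounded and Lipschitz, $J_{ij}$ i.i.d. $\mathcal N(\bar J/N,\sigma^2/N)$, and
$$2\sigma^2\|b\|_\infty^2T<\lambda^2 .$$
They prove a large deviation upper bound for the empirical measure, uniqueness of the zero of the rate function, and averaged propagation of chaos.

More is known when $b(x,y)=S(y)$.

* **Gaussian couplings.** For linear interactions between confined spins, Ben Arous and Guionnet [BG] proved a short-time large deviation principle (LDP), and Guionnet [G] proved convergence for all times. Faugeras, MacLaurin and Tanré [FMT] give an LDP for all times with correlated Gaussian weights.
* **Light tails.** Dembo, Lubetzky and Zeitouni [DLZ] proved universality of the law of large numbers for linear interactions and exponential tails. They raised the question of treating the model of [CT]. See also [FT], and [MS] in discrete time. Arnese and Hu [AH] obtained convergence rates for linear interactions under sub-Gaussian or $T_2$ assumptions. Touboul [T] proved averaged convergence for bounded Lipschitz $S$, sub-Gaussian couplings and all $T$.
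* **General couplings.** Extending a conjecture of Geman and Hwang, Touboul [T, §2.1] conjectures convergence whenever the row sums have a constant or Gaussian limit, and for symmetric couplings with tails of index $\alpha\in(0,2)$. In the stable case he proves existence of the candidate limit, and uniqueness for $\alpha\ge1$ and affine $f$. Convergence is left open there.

LDPs on random graphs are proved in [CDG, OR] for diverging degrees and in [BOPR] for sparse undirected graphs.

### What is new

The following hold for every $T$ and every bounded measurable kernel.

1. The **full LDP**, with the rate function of [CT], holds throughout the Gaussian domain of attraction. So the whole rate function is universal, and finite variance suffices. A full LDP also holds on sparse directed Erdős–Rényi graphs.
2. The upper bound, uniqueness of the limit and exponential convergence hold for **every i.i.d. array whose row sums converge in law**. This proves part (A) of the conjecture in [T] in all three regimes, with uniqueness for all $\alpha\in(0,2)$.
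3. Propagation of chaos holds in total variation, and particles are asymptotically independent given the disorder. We also decide the self-averaging part (B) of the conjecture. It needs an extra condition in the Gaussian regime.

We do not treat $\lambda=0$, and we do not obtain rates for marginals as in [AH, T]. For general limit laws, including stable ones, the lower bound is proved only at measures of finite entropy with respect to the uncoupled law.

The Girsanov product formula and the use of replicas come from [BG, G]. Switching off a set of rows is a device used in [DLZ]. Lemma 5 is an entropy–Gronwall argument in the spirit of [JW].

## 2. Setting and results

### The network

Let $\pi$ be a probability measure on a Polish space $\mathcal X_0$. A particle is a point $x=(z,w)$ of $\mathcal X=\mathcal X_0\times C_0([0,T];\mathbb R^d)$. Put
$$\mathcal F_t=\sigma(z,w_s:s\le t),\qquad P=\pi\otimes\text{Wiener measure}.$$
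A *kernel* is a bounded map $b:[0,T]\times\mathcal X^2\to\mathbb R^d$ that is progressively measurable for $(\mathcal F_t\otimes\mathcal F_t)$. The network is
$$dw^i_t=G^i_t\,dt+dB^i_t,\qquad G^i_t=\sum_{j=1}^NJ_{ij}\,b_t(x^i,x^j),\tag{2}$$
with $z^i$ i.i.d. of law $\pi$ and independent of $J$. Write
$$\mathcal E_t(G;w)=\exp\Big(\int_0^tG\cdot dw-\frac12\int_0^t|G|^2ds\Big).$$
Given $J$, the drift is bounded, so (2) has a unique weak solution, with law $\prod_i\mathcal E_T(G^i;w^i)\,P^{\otimes N}$. Let $\mathbb P^N$ be the joint law of $J$ and $\mathbf x=(x^i)$. Let $Q^N$ be the law of $\mathbf x$, and $\hat\mu_N=N^{-1}\sum_i\delta_{x^i}$.

To recover (1), take $z=(r,X_0)$ and let $X=\Phi(z,w)$ solve $X_t=X_0+\int_0^tf(r,s,X_s)ds+\lambda w_t$. Use the kernel $\lambda^{-1}b(\Phi_t(x),\Phi_t(y))$. For Lipschitz $f$ the map $(z,w)\mapsto(X,r)$ is a homeomorphism, so all statements transfer.

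We give $\mathcal P(\mathcal X)$ the weak topology and a compatible metric $\operatorname{dist}$. The proofs work for any Polish topology on $\mathcal X$ with the same Borel sets. Any Borel solution map $\Phi$ is continuous for one such topology [Ke, Theorem 13.11], so the confined spins of [BG, DLZ] are covered too.

### The couplings

The law of $J$ may depend on $N$. Our only assumption is the following.

**(A)** The entries are independent and, locally uniformly in $\theta\in\mathbb R$,
$$\max_{i,j}\big|N(\mathbb Ee^{\mathrm i\theta J_{ij}}-1)-\Psi(\theta)\big|\to0,$$
where $\Psi$ is a Lévy–Khintchine exponent:
$$\Psi(\theta)=\mathrm ia\theta-\tfrac12\sigma^2\theta^2+\int\big(e^{\mathrm i\theta\beta}-1-\mathrm i\theta\beta1_{|\beta|\le1}\big)\Pi(d\beta).$$

For i.i.d. entries, (A) is equivalent to convergence in law of $\sum_jJ_{1j}$, and the limit has characteristic function $e^\Psi$ [Fe, §XVII.1].

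By Taylor expansion, (A) also holds with $\Pi=0$ when $J_{ij}=a/N+\sigma\xi_{ij}/\sqrt N$ and the $\xi_{ij}$ are independent and centered, with variance one and uniformly integrable squares.

### The rate function

For $\nu\in\mathcal P(\mathcal X)$, let $\mathcal W$ be a Gaussian white noise with control measure $\nu$. Let $\mathcal N$ be an independent Poisson measure of intensity $\Pi\otimes\nu$. For bounded measurable $h$, set
$$L_\nu(h)=a\,\nu(h)+\sigma\mathcal W(h)+\int\beta h(y)\big[\mathcal N(d\beta,dy)-1_{|\beta|\le1}\Pi(d\beta)\nu(dy)\big].$$
Thus $\mathbb Ee^{\mathrm iL_\nu(h)}=\exp\int\Psi(h)\,d\nu$. Vector-valued $h$ are treated coordinatewise.

On uniformly bounded families of $h$, the map $h\mapsto L_\nu(h)$ is continuous in probability for the $L^2(\nu)$ distance. We may therefore take a jointly measurable version. Define
$$Z_\nu(x)=\mathbb E_L\,\mathcal E_T\big(L_\nu(b_\cdot(x,\cdot));w\big),\qquad Q_\nu=Z_\nu P,\qquad \mathcal I(\mu)=H(\mu\,|\,Q_\mu),$$
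where $H$ is relative entropy. Lemma 8 shows that $Q_\nu$ is a probability measure. It is the law of one particle moving in the random drift field $L_\nu(b_t(x,\cdot))$.

For model (1) with $\Pi=0$ and $a=\bar J$, this field is the Gaussian field of [CT]. In view of (9) below, $\mathcal I$ is then their rate function.

**Theorem 1.** Assume (A), and let $T<\infty$ be arbitrary.

(a) $\mathcal I$ has compact level sets and a unique zero $Q$. Equivalently, $Q$ is the unique solution of $Q=Q_Q$.

(b) For every closed $F\subset\mathcal P(\mathcal X)$,
$$\limsup_N\tfrac1N\log Q^N(\hat\mu_N\in F)\le-\inf_F\mathcal I .$$

(c) For every open $O\subset\mathcal P(\mathcal X)$,
$$\liminf_N\tfrac1N\log Q^N(\hat\mu_N\in O)\ge-\inf\{\mathcal I(\mu):\mu\in O,\ H(\mu|P)<\infty\}.$$

(d) The full LDP holds, with good rate function $\mathcal I$, in each of these cases:

* **(G)** $\Pi=0$.
* **(S)** $\Psi(\theta)=\int(e^{\mathrm i\theta\beta}-1)\Pi(d\beta)$, with $\int e^{|\beta|^\kappa}\Pi(d\beta)<\infty$ for some $\kappa>0$.

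Case (S) covers directed Erdős–Rényi graphs with edge probability $c/N$ and weights having a stretched exponential moment.

For i.i.d. entries, (A) cannot be weakened. Take $d=1$ and $b\equiv1$, so that $w^1_T=T\sum_jJ_{1j}+B^1_T$. If $\hat\mu_N$ converges in law, so does $w^1_T$, by exchangeability. Dividing characteristic functions shows that the row sums converge in law.

For the quenched statements, fix a Borel map $r$ from $\mathcal X_0$ to a Polish space, possibly constant. Let $\langle\cdot\rangle$ denote expectation given $J$ and $(r(z^i))_{i\le N}$.

**Theorem 2.** Assume (A).

(a) However the systems for different $N$ are coupled, $\hat\mu_N\to Q$ almost surely. Almost surely, for all closed $F$,
$$\limsup_N\tfrac1N\log\langle1_{\hat\mu_N\in F}\rangle\le-\inf_F\mathcal I .$$

(b) For each $k$, the law of $(x^1,\dots,x^k)$ converges to $Q^{\otimes k}$ in total variation.

(c) For bounded measurable $\phi_1,\dots,\phi_k$,
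$$\Big\langle\prod_{i\le k}\phi_i(x^i)\Big\rangle-\prod_{i\le k}\langle\phi_i(x^i)\rangle\to0\quad\text{in }L^2 .$$
The quenched law of $x^1$ converges in distribution to a random probability measure $q$ with mean $Q$.

**Proposition 3 (self-averaging).** Assume (A). Let $d=1$, let $r$ be constant, and let $b_t(x,y)=s_t(y)$. Put $h_t=\int_0^ts_u\,du$.

* If $\Pi=0$, then $q=Q$ a.s. if and only if $\sigma\,Q(h_t)=0$ for all $t$.
* If $\Pi\ne0$, then $q=Q$ a.s. if and only if $h_t=0$ $Q$-a.s. for all $t$.

So self-averaging holds when the row sums have a constant limit, and fails for heavy tails unless the interaction vanishes. Both are as conjectured in [T]. For a nondegenerate Gaussian limit, the conjectured self-averaging fails for every positive sigmoid $S$. That quenched laws can stay random for Gaussian couplings goes back to [BG, G].

From now on we rescale $J$ and $b$ so that $|b|\le1$. This preserves (A), (G) and (S), after decreasing $\kappa$ if necessary.

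## 3. Three estimates

We use the following standard facts.

**Entropy inequality.** We have $\mathbb E_R\phi\le H(R|R')+\log\mathbb E_{R'}e^\phi$. In particular,
$$R(A)\log\frac1{R'(A)}\le H(R|R')+\log2.\tag{3}$$

**Föllmer's drift** (see [L]). Suppose $B$ is an $R'$-Brownian motion and $H(R|R')<\infty$. Then $B-\int u\,dt$ is an $R$-Brownian motion for some progressive $u$ with $\frac12\mathbb E_R\int_0^T|u|^2dt\le H(R|R')$.

**Contiguity.** A sequence of laws $\rho_n$ on a Polish space is *contiguous* to $\rho$ if
$$\lim_{\delta\to0}\limsup_n\sup_{\rho(A)\le\delta}\rho_n(A)=0 .$$
Such a sequence is tight, and its weak limits are absolutely continuous with respect to $\rho$. Contiguity is preserved under products of two sequences.

All our integrators have the form $w=B+\int v\,dt$, with $B$ Brownian and $\int_0^T|v|^2dt<\infty$. Their stochastic integrals are limits in probability of elementary integrals. They are therefore unaffected by the absolutely continuous changes of measure and the enlargements of filtration below. We say that a sequence of such processes has *tight drift* if the variables $\int_0^T|v|^2dt$ are tight.

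### 3.1 Inputs are sub-Gaussian on a likely event

Assumption (A) implies that, for each $M\ge1$ and some $C_M<\infty$,
$$\big|\mathbb E[J_{ij};|J_{ij}|\le M]\big|+\mathbb E[J_{ij}^2;|J_{ij}|\le M]\le C_M/N,\tag{4}$$
and that
$$\lim_{M\to\infty}\limsup_N\max_{i,j}N\,\mathbb P(|J_{ij}|>M)=0.\tag{5}$$
Indeed, let $\varphi$ be the characteristic function of $J_{ij}$. Then (4) follows from $\mathbb E(J_{ij}^2\wedge1)\le C\sup_{|\theta|\le1}|1-\varphi(\theta)|$ and $|u1_{|u|\le M}-\sin u|\le c_M(u^2\wedge1)$. The limit (5) follows from $\mathbb P(|J_{ij}|>M)\le2\sup_{|\theta|\le2/M}|1-\varphi(\theta)|$.

An *input* $L$ with *control* $\nu$ is one of two things:

* a Lévy input $L_\nu$;
* a row input $L(h)=\sum_jJ_{ij}h(y^j)$, with $\nu=N^{-1}\sum_j\delta_{y^j}$, for fixed $i$ and fixed $\mathbf y\in\mathcal X^N$.

**Lemma 4.** For $\varepsilon\in(0,\frac12]$ there are $K$ and $N_0$ with the following property. Every Lévy input, and every row input with $N\ge N_0$, has a *good event* $\Omega_L$ of probability at least $1-\varepsilon$ such that, for all $|h|\le1$,
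$$\mathbb E\big[e^{|L(h)|^2/K}\,\big|\,\Omega_L\big]\le e,\qquad \mathbb E\big[|L(h)|^2\,\big|\,\Omega_L\big]\le K\,\nu(|h|^2).$$
For a row input, $\Omega_L$ depends only on the row and not on $\mathbf y$. For a Lévy input with $\Pi=0$, it is the whole space.

*Proof.* After enlarging $K$, it suffices to treat scalar $h$. For a row, put $\tilde J_j=J_{ij}1_{|J_{ij}|\le M}$ and
$$\Omega_L=\Big\{\max_j|J_{ij}|\le M,\ \sum_j\tilde J_j^2\le V\Big\}.$$
Choose $M$ by (5), then $V$ by (4) and Markov's inequality, so that $\mathbb P(\Omega_L)\ge1-\varepsilon$ for large $N$. The second bound follows from
$$\mathbb E\Big(\sum_j\tilde J_jh(y^j)\Big)^2\le(C_M+C_M^2)\,\nu(h^2).$$

For the first, we use $e^{u-u^2/2}\le1+u+u^2/2$, valid for all real $u$, as in the theory of self-normalized sums [BT]. With $u_j=\theta\tilde J_jh(y^j)$,
$$\mathbb E[e^{\theta L(h)};\Omega_L]\le e^{\theta^2V/2}\prod_j\mathbb Ee^{u_j-u_j^2/2}\le\exp\big(\tfrac12\theta^2V+C_M(|\theta|+\theta^2)\big).$$
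Integrating $\theta$ against a centered Gaussian law of small variance gives $\mathbb E[e^{cL(h)^2}|\Omega_L]\le C$, with uniform constants $c,C>0$. By Jensen's inequality, decreasing $c$ reduces $C$ to $e$.

For $L_\nu$, let $\Omega_L$ be the event that all atoms of $\mathcal N$ have $|\beta|\le M$ and that $\sum\beta^2\le V$. Its probability is at least $1-\varepsilon$ for suitable $M,V$ independent of $\nu$. Let $\tilde L$ be $L_\nu$ with the atoms $|\beta|>M$ deleted, and put $a_M=a+\int_{1<|\beta|\le M}\beta\,d\Pi$.

Then $\tilde L(h)$ has mean $a_M\nu(h)$ and variance $(\sigma^2+\int_{|\beta|\le M}\beta^2d\Pi)\,\nu(h^2)$, which gives the second bound. With $u=\theta\beta h(y)$, the exponential formula for Poisson measures gives
$$\log\mathbb E\exp\Big(\theta\tilde L(h)-\tfrac12\!\int_{|\beta|\le M}\!u^2d\mathcal N\Big)=\theta a_M\nu(h)+\tfrac12\theta^2\sigma^2\nu(h^2)+\int_{|\beta|\le M}\!(e^{u-u^2/2}-1-u)\,d\Pi\,d\nu .$$
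The right side is at most $C(|\theta|+\theta^2)$, and we conclude as for a row. ∎

### 3.2 An energy estimate for all times

The next lemma removes the short-time condition.

**Lemma 5.** Let $w$ be a Brownian motion of any dimension on a filtered space $(\Omega,(\mathcal G_t),\mathbf P)$. Let $G$ be progressive, with $\log\mathbb E_{\mathbf P}e^{|G_t|^2/K}\le m$ for all $t\le T$. Then $\mathbf Q=\mathcal E_T(G;w)\mathbf P$ is a probability measure, and every probability measure $\mathbf R$ satisfies
$$\max\Big\{\mathbb E_{\mathbf R}\!\int_0^T|G|^2dt,\ H(\mathbf R|\mathbf P)\Big\}\le e^{KT}\big(m+2H(\mathbf R|\mathbf Q)\big).$$

*Proof.* By Jensen's inequality, Novikov's condition holds on each interval of length at most $2/K$. Hence $\mathcal E(G;w)$ is a martingale [KS, Corollary 3.5.14], and $B=w-\int G\,dt$ is a $\mathbf Q$-Brownian motion.

Assume $\eta=H(\mathbf R|\mathbf Q)<\infty$. Let $\tau$ be the first time $\int_0^t|G|^2ds$ reaches $\ell$, or $T$ if it never does. Put
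$$U(t)=\mathbb E_{\mathbf R}\int_0^{t\wedge\tau}|G|^2ds,\qquad \mathbf P_t=\mathcal E_{t\wedge\tau}(G;w)^{-1}\mathbf Q .$$
The probability measure $\mathbf P_t$ agrees with $\mathbf P$ on $\mathcal G_{t\wedge\tau}$. We have
$$\log\mathcal E_{t\wedge\tau}(G;w)=\log\mathcal E_{t\wedge\tau}(G;B)+\int_0^{t\wedge\tau}|G|^2ds .$$
By the entropy inequality, the first term on the right has $\mathbf R$-mean at most $\eta$. Therefore
$$H(\mathbf R|\mathbf P_t)\le2\eta+U(t).$$
Apply the entropy inequality again, now to the $\mathcal G_{t\wedge\tau}$-measurable variable $|G_t|^21_{t<\tau}/K$. It gives $U'(t)\le K(m+2\eta+U(t))$ for almost every $t$. Hence
$$m+2\eta+U(T)\le e^{KT}(m+2\eta).$$
As $\ell\to\infty$, $\mathbf P_T\to\mathbf P$ in total variation. Monotone convergence and lower semicontinuity of entropy finish the proof. ∎

### 3.3 Removing a drift

**Lemma 6.** (a) Let $w=B+\int v\,dt$ under $\mathbf R$, and let $M>0$. There are a probability measure $\bar{\mathbf R}$, equal to $\mathbf R$ on $\mathcal G_0$, and an $\bar{\mathbf R}$-Brownian motion $\bar w$, such that $\bar w=w$ on $\{\int_0^T|v|^2dt<M\}$ and, for all events $A$,
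$$\mathbf R(A)^2\le e^M\bar{\mathbf R}(A),\qquad\bar{\mathbf R}(A)^2\le e^M\mathbf R(A).$$

(b) Consider a sequence of adapted pairs of particles $(x,x')$. Suppose the $2d$-dimensional process $(w,w')$ has tight drift and $H(\operatorname{Law}(z,z')|\pi^{\otimes2})$ is bounded. Then the laws of $(x,x')$ are contiguous to $P^{\otimes2}$.

*Proof.* (a) Let $\bar v$ equal $v$ until $\int_0^t|v|^2ds$ reaches $M$, and zero afterwards. Take $\bar w=B+\int\bar v\,dt$ and $\bar{\mathbf R}=\mathcal E_T(-\bar v;B)\mathbf R$. The density of each measure with respect to the other has second moment at most $e^M$. Apply Cauchy–Schwarz.

(b) Apply (a) to $(w,w')$. Under $\bar{\mathbf R}$, the law of $((z,\bar w),(z',\bar w'))$ has entropy at most some constant $C$ with respect to $P^{\otimes2}$. By (3), $P^{\otimes2}(A)\le\delta$ implies
$$\mathbf R((x,x')\in A)\le\mathbf R\Big(\int_0^T|v|^2dt\ge M\Big)+\Big(e^M\frac{C+\log2}{\log(1/\delta)}\Big)^{1/2}.$$
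Let $\delta\to0$, then $M\to\infty$. ∎

## 4. The likelihood of one row

Let $J'$ be an independent copy of $J$. Since the rows are independent,
$$\frac{dQ^N}{dP^{\otimes N}}=\prod_{i=1}^NZ^N_i,\qquad Z^N_i(\mathbf x)=\mathbb E_{J'}\,\mathcal E_T\Big(\sum_jJ'_{ij}b(x^i,x^j);w^i\Big).\tag{6}$$
Girsanov's theorem for fixed $J'$ also shows that, for every $U\subset\{1,\dots,N\}$,
$$\text{under }\Big(\prod_{i\in U}Z^N_i\Big)P^{\otimes N},\text{ the }(x^i)_{i\notin U}\text{ are i.i.d. with law }P.\tag{7}$$

We will only need convergence in probability of a typical factor in (6). However, we need it under laws for which the particles may be dependent.

**Proposition 7.** For each $N$ in a sequence tending to infinity, consider a filtered space with probability $\mathbf R$. Suppose it carries a $\mathcal G_0$-measurable index $\iota\le N$ and adapted particles $x=(z,w),y^1,\dots,y^N$, with $\operatorname{Law}(x)\ll P$. The particle $x$ may be one of the $y^j$. Assume that

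1. $w$ has tight drift;
2. the laws $N^{-1}\sum_j\operatorname{Law}(x,y^j)$ are contiguous to $P^{\otimes2}$;
3. $\nu_N=N^{-1}\sum_j\delta_{y^j}$ converges in probability to a deterministic $\mu$.

Then, with $J'$ independent of everything else,
$$Z^N:=\mathbb E_{J'}\,\mathcal E_T\Big(\sum_jJ'_{\iota j}b(x,y^j);w\Big)$$
satisfies $Z^N-Z_\mu(x)\to0$ and $Z^N/Z_\mu(x)\to1$ in probability.

*Proof.* By assumptions 2 and 3, $\mu\ll P$. They also give $\nu_N(A)\to\mu(A)$ in probability for every Borel set $A$: approximate $1_A$ in $L^1(P)$ by continuous functions with values in $[0,1]$.

Since $Z_\mu>0$ $P$-a.s., contiguity makes $1/Z_\mu(x)$ tight. So it suffices to prove that the difference tends to zero. Write $Z^N[c]$ and $Z_\mu[c]$ for the two quantities with $b$ replaced by a kernel $c$.

*Step 1: elementary kernels.* Call $c$ elementary if there is a finite time grid such that, on each $(t_k,t_{k+1}]$, $c$ equals a finite linear combination $c_k$ of indicators of rectangles with sides in $\mathcal F_{t_k}$. There is then a finite Borel partition $A_1,\dots,A_p$ of $\mathcal X$ on whose cells every $c_k(x,\cdot)$ is constant. For any input $L$,
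$$\mathcal E_T\big(L(c(x,\cdot));w\big)=F_x\big(L(1_{A_1}),\dots,L(1_{A_p})\big),$$
where, with $\Delta_k$ denoting increments along the grid,
$$F_x(s)=\prod_k\exp\big(\gamma_k\cdot\Delta_kw-\tfrac12|\gamma_k|^2\Delta_kt\big),\qquad\gamma_k=\sum_\ell s_\ell\,c_k(x,A_\ell).$$
Each factor is a Gaussian function of $\gamma_k$. So the bounded-Lipschitz norm of $F_x$ is at most $C\exp\sum_k|\Delta_kw|^2/(2\Delta_kt)$, which is tight.

Given $\iota$ and $\mathbf y$, assumption (A) shows that for the row input the vector $(L(1_{A_\ell}))_\ell$ has characteristic function
$$\exp\Big(\sum_\ell\nu_N(A_\ell)\Psi(\theta_\ell)+o(1)\Big),$$
with an error uniform in $\iota$ and $\mathbf y$. By Lévy's continuity theorem, its conditional law converges in probability, in the bounded-Lipschitz metric, to the law of $(L_\mu(1_{A_\ell}))_\ell$. Hence $Z^N[c]-Z_\mu[c]\to0$ in probability.

*Step 2: approximation.* Elementary kernels are dense among progressive ones in $L^2(dt\otimes P^{\otimes2})$. Projecting their values onto the unit ball, choose elementary $b^n\to b$ with $|b^n|\le1$ everywhere. It remains to show that
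$$Z^N[b]-Z^N[b^n]\to0\quad\text{and}\quad Z_\mu[b]-Z_\mu[b^n]\to0$$
in probability, as $N\to\infty$ and then $n\to\infty$. All limits in this step are taken in that order.

We treat both cases together. Let $L$ be the row input with $\nu=\nu_N$, or the Lévy input with $\nu=\mu$. By assumption 2 and $\mu\ll P$, the bounded variable
$$D_n=\int_0^T\!\!\int|b_t-b^n_t|^2(x,y)\,\nu(dy)\,dt$$
tends to zero in probability.

By assumption 1 and Lemma 6(a), it suffices to fix $M$, replace the integrator $w$ by $\bar w$, and work under $\bar{\mathbf R}$. The integrands are left unchanged. We still have $\mathbb E_{\bar{\mathbf R}}D_n\to0$.

Adjoin the independent randomness of $L$ to $\mathcal G_0$. Put $G_t=L(b_t(x,\cdot))$ and $G^n_t=L(b^n_t(x,\cdot))$. Let $\mathcal E$ and $\mathcal E^n$ be their stochastic exponentials against $\bar w$ at time $T$.

Fix $\varepsilon$ and condition on $\Omega_L\in\mathcal G_0$. By Lemma 4, both fields satisfy the hypothesis of Lemma 5 with $m=1$. Taking $\mathbf R=\mathbf Q$ in that lemma gives
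$$\mathbb E[\mathcal E\log\mathcal E\mid\Omega_L]\le e^{KT},\tag{8}$$
and likewise for $\mathcal E^n$. So these variables are uniformly integrable on $\Omega_L$. Lemma 4 and Itô's isometry also give
$$\mathbb E\big[|\log\mathcal E-\log\mathcal E^n|;\Omega_L\big]\le(1+\sqrt{KT})\,(K\,\mathbb E_{\bar{\mathbf R}}D_n)^{1/2}\to0 .$$
Since $|\mathcal E-\mathcal E^n|\le(\mathcal E+\mathcal E^n)(1\wedge|\log\mathcal E-\log\mathcal E^n|)$, we obtain $\mathbb E[|\mathcal E-\mathcal E^n|;\Omega_L]\to0$.

Stochastic exponentials are supermartingales, so $\mathbb E[\mathcal E+\mathcal E^n;\Omega_L^c]\le2\varepsilon$. As $\varepsilon$ is arbitrary, $\mathcal E-\mathcal E^n\to0$ in $L^1$. Averaging over $L$ proves the claim. ∎

**Lemma 8.** Each $Q_\nu$ is a probability measure that is equivalent to $P$ and agrees with $P$ on $\mathcal F_0$. The function $\mathcal I$ has compact level sets.

*Proof.* Apply Lemma 5 to $L_\nu$ and an independent $x\sim P$, conditionally on $\Omega_L$. It shows that $Q_\nu$ has mass at least $1-\varepsilon$, for every $\varepsilon$. So the positive supermartingale defining $Z_\nu$ has mean one and is a martingale. This proves the first statement.

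By (8) and Jensen's inequality, $Z_\nu$ is the sum of a function bounded in $L\log L$, uniformly in $\nu$, and a function of mass at most $\varepsilon$. Hence $\{Z_\nu\}$ is uniformly integrable under $P$.

Now suppose $\mathcal I(\mu_n)\le c$. Then $\mu_n\ll P$, and by (3) and uniform integrability, $(\mu_n)$ is contiguous to $P$. Pass to a subsequence converging to some $\mu$.

For fixed $n$, apply Proposition 7 with $\iota=1$, $x\sim P$, and independent $y^j$ i.i.d. of law $\mu_n$. Choose $N_n\uparrow\infty$ so that, with probability at least $1-1/n$,
$$|Z^{N_n}-Z_{\mu_n}(x)|+\operatorname{dist}(\nu_{N_n},\mu_n)\le1/n .$$
Proposition 7 also applies to this diagonal sequence, with limit $\mu$. Thus $Z_{\mu_n}\to Z_\mu$ in $P$-probability, and so in $L^1(P)$. Joint lower semicontinuity of relative entropy gives $\mathcal I(\mu)\le c$. ∎

## 5. The upper bound

The first two hypotheses of Proposition 7 survive conditioning on any event whose probability is at least exponentially small.

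**Lemma 9.** Let $R^N=\mathbb P^N(\cdot|A_N)$, where $\mathbb P^N(A_N)\ge e^{-CN}$. Let $\iota,\iota'$ be independent uniform indices, adjoined at time zero. Under $R^N$, the process $w^\iota$ has tight drift, and the laws of $(x^\iota,x^{\iota'})$ are contiguous to $P^{\otimes2}$.

*Proof.* We have $H(R^N|\mathbb P^N)\le CN$. Fix $\varepsilon$, take $N\ge N_0$, and let $\Gamma$ be the set of rows whose good event occurs. By independence of the rows, $\mathbb E_{\mathbb P^N}\,\varepsilon^{-(N-|\Gamma|)}\le2^N$. The entropy inequality gives
$$R^N(\iota\notin\Gamma)\le\frac{C+\log2}{\log(1/\varepsilon)} .$$

Condition on the value of $\Gamma$. Let $\mathbf P$ be the law under which $J$ has its $\mathbb P^N$-conditional law given $\Gamma$, and the drifts $G^i$, $i\in\Gamma$, are deleted from (2). Under $\mathbf P$, the process $(w^i)_{i\in\Gamma}$ is Brownian. The rows in $\Gamma$ are independent of each other and of $\mathbf x$, and each is conditioned on its good event. Lemma 4 therefore gives
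$$\log\mathbb E_{\mathbf P}\exp\Big(\frac1K\sum_{i\in\Gamma}|G^i_t|^2\Big)\le N .$$
Apply Lemma 5 with $G=(G^i)_{i\in\Gamma}$, $\mathbf Q=\mathbb P^N(\cdot|\Gamma)$ and $\mathbf R=R^N(\cdot|\Gamma)$. Averaging over $\Gamma$ and using the chain rule for entropy,
$$\mathbb E_{R^N}\Big[1_{\iota\in\Gamma}\int_0^T|G^\iota|^2dt\Big]\le e^{KT}(1+2C).$$
As $\varepsilon$ is arbitrary, $\int_0^T|G^\iota|^2dt$ is tight.

Under $R^N$, the drift of $w^i$ is $G^i+u^i$, where Föllmer's drift satisfies $\mathbb E\sum_i\int|u^i|^2dt\le2CN$. So $w^\iota$ has tight drift. The same holds for $(w^\iota,w^{\iota'})$ given $\iota\ne\iota'$.

Finally, $H(\operatorname{Law}(z^1,\dots,z^N)|\pi^{\otimes N})\le CN$. Use superadditivity of entropy over disjoint pairs, average over pairings, and use convexity. This gives
$$H\big(\operatorname{Law}(z^\iota,z^{\iota'}\mid\iota\neq\iota')\,\big|\,\pi^{\otimes2}\big)\le CN/\lfloor N/2\rfloor\le3C .$$
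Lemma 6(b) completes the proof, since $\iota=\iota'$ has probability $1/N$. ∎

**Proof of Theorem 1(b).** We may suppose the upper limit equals $-c>-\infty$. Pass to a subsequence along which it is a limit.

By Lemma 9, the mean of $\hat\mu_N$ given $\{\hat\mu_N\in F\}$ is tight. Hence the conditional laws of $\hat\mu_N$ are tight. Take a convergent subsequence and a point $\mu\in F$ in the support of its limit. Each open ball around $\mu$ has conditional probability bounded away from zero for large $N$. So there are $\delta_N\to0$ such that
$$A_N=\{\operatorname{dist}(\hat\mu_N,\mu)<\delta_N\}\quad\text{satisfies}\quad Q^N(A_N)\ge e^{-cN-o(N)} .$$

By Lemma 9, Proposition 7 applies under $\mathbb P^N(\cdot|A_N)$, with $x=x^\iota$ and $\mathbf y=\mathbf x$. Thus $Z^N_\iota/Z_\mu(x^\iota)\to1$ in probability. Fix $\varepsilon\in(0,\frac12)$ and put $k=\lfloor\varepsilon N\rfloor$. For large $N$, with conditional probability at least $\frac12$, at most $k$ indices satisfy $Z_i^N>e^\varepsilon Z_\mu(x^i)$.

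Let $\phi$ be bounded and continuous with $Q_\mu(e^\phi)=1$. For large $N$, on $A_N$, every set $U$ of $k$ indices satisfies
$$\sum_{i\notin U}\phi(x^i)\ge N\big(\mu(\phi)-\varepsilon-\varepsilon\|\phi\|_\infty\big).$$
Sum over the possible sets $U$ containing the exceptional indices, and use (6):
$$\tfrac12Q^N(A_N)\le e^{-N(\mu(\phi)-2\varepsilon-\varepsilon\|\phi\|_\infty)}\sum_{|U|=k}\int\prod_{i\notin U}e^{\phi(x^i)}Z_\mu(x^i)\prod_{i\in U}Z^N_i\;dP^{\otimes N}.$$
By (7), each integral equals one. In particular, no estimate on the exceptional factors is needed.

Since $\lim_{\varepsilon\to0}\lim_N N^{-1}\log\binom Nk=0$, we get $c\ge\mu(\phi)$. The supremum of $\mu(\phi)$ over all such $\phi$ is $H(\mu|Q_\mu)$, by the Donsker–Varadhan formula. Hence $c\ge\mathcal I(\mu)\ge\inf_F\mathcal I$. ∎

## 6. The lower bound

**Proof of Theorem 1(c).** Let $\mu\in O$ with $H(\mu|P)<\infty$. Work under $\mu^{\otimes N}$, with a uniform index $\iota$. The drift $v$ of $w^\iota$ satisfies $\mathbb E\int|v|^2dt\le2H(\mu|P)$. So Proposition 7 applies with $x=x^\iota$ and $\mathbf y=\mathbf x$, and $\log Z^N_\iota-\log Z_\mu(x^\iota)\to0$ in probability.

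Take $\varepsilon=\frac12$ in Lemma 4. Restrict the expectation in (6) to the good event and apply Jensen's inequality:
$$\log Z^N_\iota\ge-\log2+\int_0^T\bar G_t\cdot dw^\iota_t-\tfrac12KT .$$
Here $\bar G_t$ is the mean of the field over $J'$ given the good event, so $|\bar G_t|\le\sqrt K$. The right side is bounded in $L^2$. Hence the negative parts of $\log Z_\iota^N$ are uniformly integrable.

The positive parts of $\log Z^N_\iota$ and $\log Z_\mu$ are integrable by the entropy inequality. Fatou's lemma and (6) now give
$$\limsup_N\tfrac1NH(\mu^{\otimes N}|Q^N)=H(\mu|P)-\liminf_N\mathbb E\log Z^N_\iota\le H(\mu|P)-\mu(\log Z_\mu)=\mathcal I(\mu).$$
Since $\mu^{\otimes N}(\hat\mu_N\in O)\to1$, inequality (3) gives the claim. ∎

**Proof of Theorem 1(d).** Fix $\mu$ with $\mathcal I(\mu)<\infty$. Let $\mathbf P$ be the joint law of $L_\mu$ and an independent $x\sim P$. Put
$$\mathbf Q=\mathcal E_T\big(L_\mu(b(x,\cdot));w\big)\mathbf P,\qquad\mathbf R=\frac{d\mu}{dQ_\mu}(x)\,\mathbf Q .$$
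Then $H(\mathbf R|\mathbf Q)=\mathcal I(\mu)$. The particle $x$ has law $\mu$ under $\mathbf R$, and $L_\mu$ keeps its original law under $\mathbf Q$.

*Case (G).* The good event is the whole space, so Lemma 5 gives
$$H(\mu|P)\le H(\mathbf R|\mathbf P)\le e^{KT}\big(1+2\mathcal I(\mu)\big).\tag{9}$$
The restriction in (c) therefore removes no measure of finite rate.

*Case (S).* By (c), it suffices to find $\mu_n\to\mu$ with $H(\mu_n|P)<\infty$ and $\limsup_n\mathcal I(\mu_n)\le\mathcal I(\mu)$.

We may assume $\kappa\le1$. Here $L_\mu(h)=\sum_k\beta_kh(Y_k)$ is a finite Poisson sum, with marks $Y_k$ i.i.d. of law $\mu$. The drift is bounded by $\Sigma=\sum_k|\beta_k|$, and $\mathbb Ee^{\Sigma^\kappa}\le\mathbb E\prod_ke^{|\beta_k|^\kappa}<\infty$. By Cauchy–Schwarz on $\{\Sigma\le s\}$ and the bound $P(Z_\mu>e^u)\le e^{-u}$,
$$Q_\mu(Z_\mu>e^u)\le Ce^{-s^\kappa}+e^{s^2T/2-u/2}.$$
Take $s^2=u/(2T)$ and $\theta=\kappa/4$. It follows that $\exp((\log^+Z_\mu)^\theta)\in L^1(Q_\mu)$. By the entropy inequality, $(\log^+Z_\mu)^\theta\in L^1(\mu)$. Also $\log^+(d\mu/dQ_\mu)\in L^1(\mu)$. Hence
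$$g=1+\log^+(d\mu/dP)\quad\text{satisfies}\quad\mu(g^\theta)<\infty .$$

Set $\psi_n=1\wedge(n/g)$, $c_n=\mu(\psi_n)$ and $\mu_n=\psi_n\mu/c_n$. Then $c_n\uparrow1$, $\mu_n\to\mu$ and $H(\mu_n|P)<\infty$. By dominated convergence, $H(\mu_n|Q_\mu)\to\mathcal I(\mu)$.

Changing the law of the marks from $\mu$ to $\mu_n$ and using $c_n\le1$ gives
$$Z_{\mu_n}(x)\ge Z_\mu(x)\,\mathbb E_{\mathbf Q}\Big[\prod_k\psi_n(Y_k)\,\Big|\,x\Big].$$
The conditional laws given $x$ agree under $\mathbf R$ and $\mathbf Q$. Jensen's inequality therefore yields
$$\mathcal I(\mu_n)\le H(\mu_n|Q_\mu)+c_n^{-1}\,\mathbb E_{\mathbf R}\sum_k\log\frac1{\psi_n(Y_k)} .$$
The last sum tends to zero and is bounded by $\sum_k\log g(Y_k)$. This bound is $\mathbf R$-integrable by the entropy inequality, because
$$\mathbb E_{\mathbf Q}\prod_kg(Y_k)^\theta=\exp\big(\Pi(\mathbb R)\,\mu(g^\theta-1)\big)<\infty .$$
Dominated convergence finishes the proof. ∎

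## 7. Existence and uniqueness of the limit

**Proof of Theorem 1(a).** Part (b) with $F=\mathcal P(\mathcal X)$ gives $\inf\mathcal I=0$. By Lemma 8, the infimum is attained.

Let $\mu=Q_\mu$ and $\nu=Q_\nu$ be two zeros. Write $\|\mu-\nu\|_t$ for the supremum of $|(\mu-\nu)(\phi)|$ over $\mathcal F_t$-measurable $\phi$ with $|\phi|\le1$. The two measures agree on $\mathcal F_0$. It suffices to find $\delta>0$, independent of $s$, such that agreement on $\mathcal F_s$ implies agreement on $\mathcal F_t$ for $t=(s+\delta)\wedge T$.

Let $Q_\mu^{[N]}$ be the law of one particle with drift $\sum_jJ_{1j}b_t(x,Y_j)$, where the $Y_j$ are i.i.d. of law $\mu$ and independent of $J$, the initial datum and the noise. Apply Proposition 7 with $x\sim P$ independent of the $Y_j$. Both $Z^N$ and $Z_\mu(x)$ have mean one, so the convergence holds in $L^1$ by Scheffé's argument. The density of $Q_\mu^{[N]}$ is $\mathbb E[Z^N|x]$. Hence $Q_\mu^{[N]}\to Q_\mu$ in total variation, and likewise for $\nu$.

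We compare $Q_\mu^{[N]}$ and $Q_\nu^{[N]}$ by Lindeberg's method, changing the law of one $Y_j$ at a time. At step $j$, let $\mathbf Q_j$ be the law of the system with the $j$th summand omitted, and let $B$ be its driving Brownian motion. Restoring that summand, with $J_{1j}=\beta$ and $Y_j=y$, multiplies the law up to time $t$ by
$$D_t(\beta,y)=\mathcal E_t(\beta\,b(x,y);B).$$
So for $\mathcal F_t$-measurable $\phi$ with $|\phi|\le1$, step $j$ changes the mean of $\phi$ by
$$\int(\mu-\nu)(dy)\;\mathbb E_{\mathbf Q_j}\big[\phi(x)\,\mathbb E_\beta D_t(\beta,y)\big],$$
where $\beta$ has the law of $J_{1j}$.

The integrand is an $\mathcal F_t$-measurable function of $y$. With $D_s$ in place of $D_t$ it is $\mathcal F_s$-measurable, and the integral then vanishes. The change is therefore at most
$$\|\mu-\nu\|_t\;\sup_y\mathbb E_{\mathbf Q_j}\big|\mathbb E_\beta(D_t-D_s)\big| .$$
The event $|\beta|>M$ contributes at most $2\,\mathbb P(|J_{1j}|>M)$ to this supremum. For $|\beta|\le M$, write
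$$D_t-D_s=\beta\int_s^tb_u\cdot dB_u+\beta\int_s^t(D_u-1)\,b_u\cdot dB_u ,$$
and note that $\mathbb E_{\mathbf Q_j}(D_u-1)^2\le e^{\beta^2T}-1\le\beta^2Te^{M^2T}$. The first integral does not depend on $\beta$, so we average its coefficient before taking absolute values. By (4), the supremum is at most
$$2\,\mathbb P(|J_{1j}|>M)+\frac{C_M}N\sqrt\delta\,\big(1+\sqrt T\,e^{M^2T/2}\big).$$

Sum over $j$. By (5), choose $M$ so that the first terms total at most $\frac14$ for large $N$. Then choose $\delta$ so that the second terms total at most $\frac14$. Letting $N\to\infty$,
$$\|\mu-\nu\|_t=\|Q_\mu-Q_\nu\|_t\le\tfrac12\|\mu-\nu\|_t .$$
Thus $\mu=\nu$ on $\mathcal F_t$. ∎

## 8. Quenched results and propagation of chaos

**Proof of Theorem 2(a).** By Theorem 1(a) and (b), $Q^N(\operatorname{dist}(\hat\mu_N,Q)\ge\delta)$ decays exponentially for every $\delta>0$. The Borel–Cantelli lemma gives almost sure convergence.

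For a fixed closed $F$ and $c<\inf_F\mathcal I$, Markov's inequality shows that the events $\{\langle1_{\hat\mu_N\in F}\rangle>e^{-cN}\}$ have summable probabilities. So, almost surely, the quenched bound holds for each of the countably many sets
$$F_{c,k}=\{\mu:\operatorname{dist}(\mu,\{\mathcal I\le c\})\ge1/k\},\qquad c\in\mathbb Q_+,\ k\ge1 .$$
On $F_{c,k}$ we have $\mathcal I\ge c$. Since level sets are compact, every closed $F$ with $\inf_F\mathcal I>c$ lies in some $F_{c,k}$. The bound follows for all closed sets at once. ∎

**Proof of Theorem 2(b).** Condition on the good event of row $i$, and apply Lemma 5 with only that row switched off and $\mathbf R=\mathbf Q$. This shows that $\int_0^T|G^i|^2dt$ is tight under $\mathbb P^N$, uniformly in $i$.

By Lemma 6(b) and part (a), Proposition 7 then applies under $\mathbb P^N$ with the fixed index $\iota=i$. So $Z^N_i/Z_Q(x^i)\to1$ in probability. By (7),
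$$\tilde Q^N=\prod_{i\le k}Z_Q(x^i)\prod_{i>k}Z^N_i\;P^{\otimes N}$$
is a probability measure whose first $k$ coordinates have law $Q^{\otimes k}$. Its density with respect to $Q^N$ tends to one in $Q^N$-probability. Hence $\|\tilde Q^N-Q^N\|_{TV}\to0$. ∎

**Proof of Theorem 2(c).** Take $m$ replicas of the network, independent given $J$ and $(r(z^i))_i$. Group the $m$ copies $x^{i,1},\dots,x^{i,m}$ of particle $i$ into one particle. This is again a system of the form (2), in dimension $md$, with kernel $(b_t(x^a,y^a))_{a\le m}$. By part (b), it is chaotic in total variation, with some limit $Q^{(m)}$.

Put $V=\langle\prod_i\phi_i(x^i)\rangle$ and $V'=\prod_i\langle\phi_i(x^i)\rangle$. With $2k$ replicas, each of $\mathbb EV^2$, $\mathbb EVV'$ and $\mathbb EV'^2$ has the form
$$\mathbb E\prod_{i\le k}\phi_i(x^{i,a_i})\,\phi_i(x^{i,a'_i}),\qquad a_i\ne a_i' .$$
All three converge to $\prod_iQ^{(2)}(\phi_i\otimes\phi_i)$. Hence $\mathbb E(V-V')^2\to0$.

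If $q_N$ is the quenched law of $x^1$, then $\mathbb Eq_N^{\otimes m}\to Q^{(m)}$ for every $m$. The case $m=1$ gives tightness of the laws of $q_N$. Moment measures determine the law of a random probability measure. So $q_N$ converges in distribution to some $q$, with $\mathbb Eq^{\otimes m}=Q^{(m)}$. ∎

**Proof of Proposition 3.** By computing variances, $q=Q$ a.s. if and only if $Q^{(2)}=Q\otimes Q$. By uniqueness for the two-replica system, this holds if and only if $Q\otimes Q$ is a fixed point of its map $\nu\mapsto Q_\nu$.

That map sends $Q\otimes Q$ to the law of $(z^a,B^a+\xi^a)_{a=1,2}$, where
$$\xi^a_t=L_{Q\otimes Q}\big((y^1,y^2)\mapsto h_t(y^a)\big)$$
and $z^1,z^2,B^1,B^2,(\xi^1,\xi^2)$ are independent. Here we have exchanged $L$ with the time integral, which the $L^2$ bound of Lemma 4 permits. Both marginals are $Q$. Dividing by the characteristic functions of the Brownian motions, we see that this law is a product exactly when $\xi^1$ and $\xi^2$ are independent.

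If $\Pi=0$, the pair $(\xi^1,\xi^2)$ is Gaussian with cross-covariance $\sigma^2Q(h_s)Q(h_t)$. This proves the first claim.

If $\Pi\neq0$, the Lévy measure of $(\xi^1_t,\xi^2_t)$ is, away from the origin, the image of $\Pi\otimes Q\otimes Q$ under $(\beta,y^1,y^2)\mapsto\beta\,(h_t(y^1),h_t(y^2))$. By uniqueness of the Lévy–Khintchine representation, independence forces this measure onto the coordinate axes. That means $h_t=0$ $Q$-a.s. The converse is immediate. ∎
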